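# Existence and Scaling Law of Fermion Mass Generation in Unquenched QED

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the three coupled Schwinger-Dyson equations for the fermion mass function, the fermion wavefunction renormalization and the photon renormalization function of unquenched QED. We use the Landau gauge, the $1/\mathcal F$-corrected vertex and no angular approximation. Mass generation in such systems has so far been established only numerically.

For $0<N_f\le2$ we prove that there is a critical coupling $\alpha_c<4\pi/(7-2N_f)$ just above which massive solutions exist. We then derive their scaling law. It is not the pure mean field law usually quoted, but carries a factor $[\ln(\Lambda^2/m^2)]^{1+9/(2N_f)}$. For one flavour,
$$m/\Lambda\simeq C\,(\alpha-\alpha_c)^{1/2}\,|\ln(\alpha-\alpha_c)|^{-11/4}.$$
We also obtain the rate at which the charge at the scale of the generated mass vanishes.

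## 1 Introduction

A gauge theory without a bare mass can give its fermions a mass if the interaction is strong enough. Quenched QED is the standard example [1,2]. Fermion loops make the problem harder, because they screen the interaction while the generated mass in turn weakens the screening. The fermion and photon propagators must therefore be found together.

Bloch [3] did this numerically for the mass function $\Sigma$, the wavefunction renormalization $\mathcal F$ and the photon renormalization function $\mathcal G$. He found critical couplings for one and two flavours with several vertices. Such a calculation does not prove that solutions exist. Nor can it fix the scaling law, which holds only in a very narrow window.

Here we address both questions analytically for one of the improved vertices of Ref. [3]. Section 2 reviews earlier work, and Section 3 sets up the equations. In Section 4 we solve the massless system and locate the critical point. Section 5 controls the effect of a small mass on all three equations. In Section 6 we derive the scaling law, construct the massive solutions and collect the results in a theorem. The angular integrals are given in the Appendix.

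## 2 Fermion mass generation in unquenched QED: a survey

Kondo and Nakatani [4] and Gusynin [5] used the one-loop vacuum polarization with an angular approximation. They found $\alpha_c\approx2$ for one flavour and the mean field law $m\propto\Lambda\sqrt{\alpha-\alpha_c}$. Kondo, Mino and Nakatani [6] solved the coupled $(\Sigma,\mathcal G)$-system numerically, with results consistent with that law. Rakow [7] included $\mathcal F$ and observed that the renormalized charge vanishes at the transition. The numerical values of $\alpha_c(\Lambda^2)$ in Ref. [3] are:

| System and vertex | $N_f=1$ | $N_f=2$ |
|---|---|---|
| $(\Sigma,\mathcal G)$, bare | 2.08431 | 2.99142 |
| $(\Sigma,\mathcal F,\mathcal G)$, bare | 1.74102 | 2.22948 |
| $(\Sigma,\mathcal F,\mathcal G)$, $1/\mathcal F$ | 1.90911 | 2.59578 |
| $(\Sigma,\mathcal F,\mathcal G)$, Ball-Chiu | 1.63218 | – |

Later, Bashir et al. [8] and Akram et al. [9] obtained square root laws from a linearized equation with a model photon propagator. Kızılersü et al. [10] solved the coupled system with more elaborate vertices and fitted the mass to a pure power.

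Logarithmic corrections are expected in a trivial theory, and lattice studies include them in their fits [11,12]. In the gauged Nambu–Jona-Lasinio model, a running gauge coupling produces powers of a logarithm fixed by the ratio of the mass anomalous dimension to the beta function [13]. The same mechanism operates below. We have not found the resulting exponent derived for the self-consistent QED system.

The existence proofs known to us, from Maskawa and Nakajima [1] to the recent work of A. Roberts [14], take the gauge boson propagator as given. Like Ref. [14], we use a leading positive eigenvalue and Schauder's theorem. The new difficulty is the photon equation, whose kernel has no definite sign.

## 3 Schwinger-Dyson equations

### 3.1 The coupled $(\Sigma,\mathcal F,\mathcal G)$-system

We take zero bare mass, the Landau gauge and the vertex
$$\Gamma^\mu(k,p)=\tfrac12\left[1/\mathcal F(k^2)+1/\mathcal F(p^2)\right]\gamma^\mu$$
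of Section 9.1 of Ref. [3]. Set $\Lambda=1$, write $F=\mathcal F$, and define
$$\lambda=\frac{3\alpha}{4\pi},\quad \beta=\frac{4N_f}9,\quad g=\lambda\mathcal G,\quad r(y)=\frac y{y+\Sigma^2(y)},\quad \bar F(x,y)=\frac{F(x)+F(y)}2 .$$
Let $z=x+y-2\sqrt{xy}\cos\theta$, and let $\langle\cdot\rangle_d$ be the normalized average with weight $\sin^{d-2}\theta$. For $0<x\le1$ the equations are
$$\Sigma(x)=\int_0^1dy\,K(x,y)\,r(y)\Sigma(y),\qquad K(x,y)=\bar F(x,y)\left\langle\frac{g(z)}z\right\rangle_4,\tag{1}$$
$$F(x)=1+\frac1{3x}\int_0^\infty dy\,r(y)\bar F(x,y)\left\langle g(z)\left[\frac{2xy\sin^2\theta}{z^2}-\frac{3\sqrt{xy}\cos\theta}z\right]\right\rangle_4,\tag{2}$$
$$\frac1{g(x)}=\frac1\lambda+\beta\,[P(x)-P(1)],\qquad P(x)=\frac2x\int^\infty_0 dy\,r(y)\left\langle\bar F(y,z)\,r(z)\frac Qz\right\rangle_4,\tag{3}$$
where $Q=y(1-4\cos^2\theta)+3\sqrt{xy}\cos\theta$.

The integrands are those of Ref. [3], and the regularization is as follows.

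- The vacuum polarization is subtracted at the cutoff, as in Ref. [6], so $\alpha$ means $\alpha(\Lambda^2)$.
- For $x>1$, each of $\Sigma$, $F$ and $g$ keeps its value at $x=1$.
- The integral in (2) and the subtracted integral in (3) then converge, and we do not cut them off.

Ref. [3] instead cuts off all three integrals and extrapolates polynomially. Since $\alpha_c$ depends on the regularization, it need not equal the tabulated value exactly.

We also use the variable $t=\ln(1/x)$, with a dot for $d/dt$. Arguments $x,y,z$ are squared momenta, and arguments $t,\tau,T$ are their logarithmic counterparts. We write $\gamma=-\dot g$, which vanishes for $t<0$. In any angular average, $M$ is the larger of the two fixed squared momenta. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants.

### 3.2 The fermion equation

The integration by parts (A6) turns (2) into
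$$F=\frac{2+E[rF]}{2-E[r]},\qquad E[w](t)=\frac12\int_0^\infty dy\,y\,w(y)\left\langle\frac{\gamma(z)}{z^2}\right\rangle_6 .\tag{4}$$
By (A1), with $z=e^{-\tau}$,
$$E[w](t)=\int_0^\infty\gamma(\tau)\,e_w(t,\tau)\,d\tau,\qquad e_w=\frac z2\left\langle\frac{w(y)}y\right\rangle_6 .$$
The map $w\mapsto e_w$ is positive. By (A2),
$$e_1=\frac z{2M}\left(1-\frac{\min(x,z)}{3M}\right),$$
which decreases from $\frac12$ to $0$ as $\tau-t$ increases. Hence $k=-\partial_\tau e_1$ is positive with total integral $\frac12$, and
$$E[1]=\int k\,(\lambda-g)\,d\tau .\tag{5}$$
From (A3) and (A1) we also get
$$|\dot E[w]|\lesssim\int_0^\infty|\gamma|\left[z\langle|w|/y\rangle_6+\sqrt z\,\langle|w|/\sqrt y\rangle_4\right]d\tau .\tag{6}$$

### 3.3 The photon equation

Define
$$P[w_1,w_2]=\frac2x\int dy\,w_1(y)\langle w_2(z)Q/z\rangle_4 .$$
We have $Q=\frac12(x+y+z)-(y-z)^2/x$, which is symmetric in $y$ and $z$. Since $F-F|_{x=1}$ has bounded support, (A1) shows that the two halves of $\bar F$ contribute equally to (3). With $\omega=1-r$ this gives
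$$P=P[Fr,1]+R,\qquad R=-P[Fr,\omega].$$

The first term is evaluated with (A5). Put
$$j(u)=6(e^{-2u}-e^{-3u}),\qquad (j*w)(t)=\int_0^\infty j(u)\,w(t+u)\,du .$$
The function $j$ is positive with unit integral, and (3) becomes
$$\frac1{g(t)}=\frac1\lambda+\beta\int_0^tj*(Fr)\,d\tau+\beta\,(R-R|_{x=1}).\tag{7}$$
For the remainder, (A4) gives an eight-dimensional convolution:
$$R(x)=-\int_0^\infty dy\,y^3\left(\frac{Fr}y\right)'\left\langle\left(\frac\omega z\right)'\right\rangle_8 .\tag{8}$$
The boundary terms vanish for the functions considered in Section 5. Unlike (3), this form involves no cancellation of a quadratic divergence.

## 4 Bifurcation analysis and critical point

### 4.1 The massless solution

Let $\Sigma=0$ and $\lambda\le1$, and take a continuous $F$ with $1\le F\le2$. By (7),
$$\frac1g=\frac1\lambda+\beta\int_0^tj*F,\qquad\gamma=\beta g^2\,(j*F)>0 .\tag{9}$$
So $s=g/\lambda$ falls from 1 to 0, with $\gamma\,d\tau=-\lambda\,ds$, and $0<E[1]\le\lambda/2$. The map
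$$\Phi(F)=\frac{2+E[F]}{2-E[1]}$$
therefore preserves the bounds $1\le F\le2$. For $\lambda<1$ it does so with a margin that is uniform in $F$ and $t$.

Now vary $F$, and put
$$v_b=\frac{j*\delta F}{j*F},\qquad \bar v=\frac{\int_0^tj*\delta F}{\int_0^tj*F}.$$
Both are averages of $v=\delta F/F$, and
$$\delta g=-g(1-s)\bar v,\qquad\delta\gamma=\gamma\,[v_b-2(1-s)\bar v].\tag{10}$$
If $|\delta F|\le\epsilon$, then $|\delta g|\le\epsilon/4$, and (5) gives $|\delta E[1]|\le\epsilon/8$. Also
$$\int|\delta\gamma|\,d\tau\le\epsilon\int_0^1(3-2s)\,ds=2\epsilon .$$
Writing $F=\frac32+(F-\frac32)$, we find
$$\left|\int\delta\gamma\,e_F\right|\le\left(\tfrac3{16}+\tfrac12\right)\epsilon .$$
Together with $|E[\delta F]|\le\epsilon/2$, this yields
$$|\delta\Phi|\le\frac23\left(\frac12+\frac{11}{16}+\frac28\right)\epsilon=\frac{23}{24}\,\epsilon .\tag{11}$$

Thus $\Phi$ has a unique fixed point $F_0$, and we call its photon function $g_0$. By the implicit function theorem, both are analytic in $\lambda$ in the supremum norm. The fixed point equation gives
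$$1\le F_0\le\frac2{2-\lambda}.$$

By (6), $F_0$ is Lipschitz in $t$. For $w=1$ or $F_0$ and $\tau<t/2$, we therefore have $e_w=\frac12w(\tau)+O(e^{-t/4})$. The range $\tau>t/2$ contributes $O(g_0(t/2))=O(1/t)$ to $E[w]$. Hence, for some constant $F_\infty$,
$$F_0=F_\infty+O(1/t),\qquad 1/g_0=\beta F_\infty t+O(\ln t).\tag{12}$$

### 4.2 Bounds on the critical coupling

Let $K_0$ be the kernel (1) formed with $F_0$ and $g_0$, acting on $L^2((0,1),dx)$. By Schur's test with $x^{-1/2}$, the kernel $1/M$ has norm at most 4. Since $g_0\to0$ in the infrared, $K_0$ is compact. Its kernel is positive and symmetric, so its largest eigenvalue $\mu_0(\lambda)$ is simple and analytic. It has a positive normalized eigenfunction $\Sigma_0$.

The bound $\mu_0\le8\lambda/(2-\lambda)$ shows that $\mu_0\le1$ for $\lambda\le2/9$. We now show that $\mu_0>1$ at
$$\lambda_1=\frac3{7-2N_f},\qquad\text{where}\quad\frac2{\lambda_1}+3\beta=\frac{14}3 .$$
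For $N_f\le2$ we have $\lambda_1\le1$.

Take the trial function $\psi^2$ with $\psi=1+t/5$, so that $\|\psi^2\|^2=2.5104$. For any $c>0$,
$$\psi^2(x)\psi^2(y)\bar F g\ \ge\ 2c\,\psi(x)\psi(y)\sqrt{\bar F}-\frac{c^2}g,\qquad\sqrt{\bar F}\ge1+(\sqrt2-1)(\bar F-1).$$
Divide by $z$, average over the angle, and integrate over $x$ and $y$. The first term produces the weight
$$V(t)=x\,\psi(x)\int_0^1\frac{\psi(y)}Mdy=e^{-t}(1.2+1.44t+0.34t^2+0.02t^3),\qquad\int_0^\infty V\,dt=3.44 .$$
In the second term we insert (9) and use (A1) and $\int_0^1dx/\max(x,z)=1+\ln(1/z)$. This gives
$$\iint dx\,dy\left\langle\frac1{gz}\right\rangle_4\le\frac2\lambda+\beta\int_0^\infty(j*F_0)(\tau)\,(2+\tau)e^{-\tau}d\tau=\frac2\lambda+\beta\int_0^\infty F_0\,\Omega\,dt,$$
$$\Omega=e^{-t}\left(3t+1.5-6e^{-t}+4.5e^{-2t}\right),\qquad\int_0^\infty\Omega\,dt=3 .$$

We have $\Omega\le\frac43V$. To see this, it suffices to check that
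$$1.08t-0.1-0.453t^2\le6e^{-t}-4.5e^{-2t}.$$
The left side is always below $0.55$ and is negative for $t\ge2.3$. The right side is positive and concave in $e^{-t}$. It exceeds $0.55$ at $t=0$ and at $t=2.3$, and hence in between.

Choose $c=0.69$. At $\lambda=\lambda_1$ we obtain
$$2.5104\,\mu_0\ge2c\,(3.44)-\tfrac{14}3c^2+c\int_0^\infty(F_0-1)\left[2(\sqrt2-1)V-c\beta\Omega\right]dt .$$
For $\beta\le\frac89$ the bracket is positive, because $\frac43c\beta<0.82<2(\sqrt2-1)$. The first two terms sum to more than $2.52$. Hence $\mu_0(\lambda_1)>1$.

Define $\lambda_c=\inf\{\lambda:\mu_0(\lambda)>1\}$ and $\alpha_c=4\pi\lambda_c/3$. We have shown that
$$\boxed{\frac{8\pi}{27}\le\alpha_c<\frac{4\pi}{7-2N_f}}\tag{13}$$
By analyticity, there are an odd integer $n$ and a constant $c_*>0$ such that
$$\mu_0-1\simeq c_*(\alpha-\alpha_c)^n\qquad(\alpha\to\alpha_c).\tag{14}$$

### 4.3 Slope at the critical point

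Let $N_f\le1$ and $\lambda=\lambda_c$, so that $\lambda<0.6$ and $F_0\le10/7$. Now let $\delta=\lambda\,d/d\lambda$, and put $v=\delta F_0/F_0$ and $v_*=\sup|v|$. In place of (10) we have
$$\delta g=g\,[s-(1-s)\bar v],\qquad\delta\gamma=\gamma\,[2s+v_b-2(1-s)\bar v].$$

Put $\bar e=\frac12(F_0(t)e_1+e_{F_0})$. Then $e_1\le\bar e\le\frac{10}7e_1$ and $F_0-1=\int\gamma\bar e$. Differentiating the last relation gives
$$\delta F_0-\tfrac12\left(E[1]\,\delta F_0+E[\delta F_0]\right)=S,\qquad S=\int\delta\gamma\,\bar e\,d\tau .$$
The operator on the left is inverted by a Neumann series with positive terms, and the inverse maps $1$ to $F_0$. So $v_*\le\sup|S|$, and $\delta F_0\ge S$ if $S\ge0$.

By (5),
$$\delta E[1]=\lambda\int k\,(1-s)(1+s+s\bar v)\,d\tau .$$
Thus $|\delta E[1]|\le\frac\lambda2(1+v_*/4)$. We also have $\int|\delta\gamma|e_1\le\frac\lambda2(1+2v_*)$. Splitting $\bar e$ about $\frac{17}{14}e_1$ gives
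$$v_*\le0.3\left[\tfrac{17}{14}(1+v_*/4)+\tfrac3{14}(1+2v_*)\right],$$
so $v_*<0.55$.

It follows that $\delta E[1]\ge E[1]$ and $\delta\gamma\ge-\gamma\,(1.65-3.1s)_+$. As functions of $s$, the factor $(1.65-3.1s)_+$ decreases and $e_1$ increases. The integral of the first over $(0,1)$ is below $0.44$. Chebyshev's integral inequality then gives
$$S=\delta E[1]+\int\delta\gamma\,(\bar e-e_1)\ge\left(1-\tfrac37\cdot0.44\right)E[1]\ge\tfrac12(F_0-1).$$
Hence $\delta F_0\ge\frac12(F_0-1)$.

Let $\mathbb E$ denote the average with weight $\Sigma_0(x)\Sigma_0(y)\bar Fg(z)/z$, which is normalized because $\mu_0=1$. Put $q=1/\bar F\in[0.7,1]$. First order perturbation theory gives
$$\delta\mu_0=\mathbb E\left[\delta\bar F/\bar F+s-(1-s)\bar v\right]\ge\mathbb E\left[\tfrac12(1-q)+1.55s-0.55\right].$$
Moreover,
$$\mathbb E[q/s]=\lambda\iint\frac{\Sigma_0(x)\Sigma_0(y)}M\le4\lambda<2.4,\qquad 1.55s+\frac q{4s}\ge\sqrt{1.55q}.$$
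Therefore
$$\delta\mu_0\ge\min_{0.7\le q\le1}\left[\sqrt{1.55q}+\tfrac12(1-q)\right]-1.15>0.04,$$
where concavity places the minimum at an endpoint. We conclude that
$$\boxed{n=1\quad\text{for }N_f\le1}\tag{15}$$

## 5 The massive system

### 5.1 Regular functions

Fix a compact interval $J\subset(0,1)$ with $\lambda_c$ in its interior. All estimates below are uniform for $\lambda\in J$ and hold for small enough $m$. Put
$$L=\ln\frac1{m^2},\qquad\omega_m=\frac{m^2}{x+m^2},\qquad\ell=\frac1{1+\min(t,L)},\qquad W=\ell\,\omega_m ,$$
with $\ell=1$ for $t<0$. Note that $W\le1/(1+L)$.

We call $(F,\Sigma)$ *regular*, with Euclidean mass $m$, if it satisfies the following conditions with fixed constants $C_i$:

- **(R1)** $1\le F\le2$ and $|\dot F|\le C_1$.
- **(R2)** $\Sigma(m^2)=m$, and $C_0^{-1}\Sigma(x')\le\Sigma(x)\le C_0\,(x'/x)\,\Sigma(x')$ for $x\le x'$.
- **(R3)** $\Sigma\le C_2m$ and $|\dot\Sigma|\le C_3\Sigma$.

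These conditions imply $\omega\lesssim\omega_m$ and $r(y)\lesssim y/(y+m^2)$.

### 5.2 The photon equation

In (8), the two derivatives are bounded by constant multiples of $r/y^2$ and $\omega/z^2$. Applying (A3), then (A1), then (A2), we find
$$|R|+|\dot R|\lesssim\int dz\,\omega\left[z\langle ry^{-2}\rangle_8+\sqrt z\,\langle ry^{-3/2}\rangle_6\right]\lesssim\int_0^\infty dz\,\frac{\omega_m(z)\sqrt{z/M}}{M+m^2}\lesssim\omega_m(x).\tag{16}$$

We also have $j*\omega\lesssim\omega_m$ and $j*r\lesssim e^{L-t}$. So (7) places $1/g$ between $1/\lambda+\beta\min(t,L)$ and $1/\lambda+2\beta\min(t,L)$, up to $O(\omega_m)$. Let $\gamma^F$ be the function (9) formed with the same $F$. Then
$$g\asymp\ell,\qquad|\gamma|\le(C+C'\omega_m)\,\ell^2,\qquad|\gamma-\gamma^F|\lesssim\ell^2\omega_m .\tag{17}$$
The last bound follows for $t\le L$ by differentiating (7). For $t>L$ it holds because both terms are $O(\ell^2)$.

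Since $W\to0$ uniformly, the constant $C$ and the constants in $g\asymp\ell$ do not depend on the $C_i$.

### 5.3 The fermion equations

Let $\Phi_\Sigma(F)$ be the right side of (4), with $g$ given by (7). By (A2),
$$e_r\lesssim\frac z{M+m^2},\qquad e_\omega\lesssim\frac zM\,\omega_m(M).$$
Using (17) and $\gamma^F\lesssim(1+\tau)^{-2}$, and splitting the integral at $\tau=t$ and $\tau=L$, we find
$$|\Phi_\Sigma(F)-\Phi(F)|\lesssim\int_0^\infty\left[\frac{\ell^2(\tau)\,\omega_m(z)\,z}{M+m^2}+\frac{z\,\omega_m(M)}{M(1+\tau)^2}\right]d\tau\lesssim W(t).\tag{18}$$
The margin noted in Section 4.1 then gives $1\le\Phi_\Sigma(F)\le2$.

By (6), the derivative of $\Phi_\Sigma(F)$ is bounded by a fixed multiple of
$$\int|\gamma|\,\min\left(1,O(\sqrt z/m)\right)d\tau\le C+o(1).$$
So $\Phi_\Sigma(F)$ satisfies (R1) for a choice of $C_1$ that does not depend on the other constants.

For the mass equation, $g\asymp\ell$ gives
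$$(Kr\Sigma)(x)\asymp H(x)=\int_0^1dy\,r\Sigma\,\frac{\ell(M)}M .\tag{19}$$
The function $H$ decreases with $x$, while $xH$ increases. So
$$\tilde\Sigma=m\,\frac{Kr\Sigma}{(Kr\Sigma)(m^2)}$$
satisfies (R2), again with a constant $C_0$ that does not depend on the others.

It remains to check (R3). Since $r\Sigma\le\sqrt y/2$, we have $H(x)\le H(m^2)+m/(1+L)$ for all $x$. By (R2), the range $m^2/2<y<m^2$ gives $H(m^2)\gtrsim m/(1+L)$. This fixes $C_2$ in terms of $C_0$. Finally,
$$|x\partial_x\langle g/z\rangle_4|\lesssim\ell(M)\sqrt x\,\langle z^{-3/2}\rangle_4 .$$
This is $O(\ell(M)/M)$, apart from an integrable logarithmic singularity at $y=x$. Near that point $r\Sigma$ varies only by a bounded factor, by (R2). This fixes $C_3$ in terms of $C_0$ and $C_1$.

Thus, for suitable constants, the map $(F,\Sigma)\mapsto(\Phi_\Sigma(F),\tilde\Sigma)$ preserves regularity.

### 5.4 Comparison with the massless solution

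Suppose that $(F,\Sigma)$ is regular and $F=\Phi_\Sigma(F)$. By (18), the difference $\phi=F-F_0$ satisfies
$$\phi=\mathcal L\phi+O(W),\qquad\mathcal L=\int_0^1D\Phi(F_0+u\phi)\,du .$$
By (11), $\mathcal L$ has norm at most $23/24$ on bounded measurable functions.

If $f$ vanishes at $t=0$, then
$$|\mathcal Lf(t)|\lesssim\int_0^\infty\min(1,e^{t-\tau})\,\frac{|f(\tau)|}{(1+\tau)^2}\,d\tau .\tag{20}$$
For the term $E[f]$, this follows from (4) and $\langle z^{-2}\rangle_6=M^{-2}$. For the terms containing $\delta\gamma$, we use $e_1\lesssim\min(1,e^{t-\tau})$ and, from (10),
$$|\delta\gamma|\lesssim(1+\tau)^{-2}\,j*|f|+(1+\tau)^{-3}\int_0^\tau j*|f| ,$$
and interchange the integrations.

We have $\min(1,e^{t-\tau})W(\tau)\lesssim W(t)$. Let $\chi$ be the indicator function of $t>T$. By (20), $\mathcal L\chi$ has norm $O(1/T)$ in the norm $\sup|f|/W$.

Fix a large $T$, and let $\phi_1$ solve $\phi_1=\mathcal L\chi\phi_1+(\phi-\mathcal L\phi)$. Then $|\phi_1|\lesssim W$. The difference $\phi_2=\phi-\phi_1$ satisfies $\phi_2=\mathcal L\phi_2+\mathcal L(1-\chi)\phi_1$, so
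$$\sup|\phi_2|\le23\sup_{t\le T}|\phi_1|\lesssim m^2\lesssim W .$$
Inserting the result in (7), we obtain
$$|F-F_0|\lesssim\ell\,\omega_m,\qquad|g-g_0|\lesssim\ell^2\omega_m\left[1+(t-L)_+\right].\tag{21}$$
For $t>L$ both $g$ and $g_0$ are $O(1/L)$. So $F\to F_0$ and $g\to g_0$ uniformly as $m\to0$.

## 6 Scaling law: mass generation versus coupling

In Sections 6.1 and 6.2 we consider any regular pair that satisfies
$$F=\Phi_\Sigma(F),\qquad\mu\,\Sigma=Kr\Sigma\tag{22}$$
for some number $\mu$. It solves the Schwinger-Dyson equations when $\mu=1$. Put $\kappa=1/\beta=9/(4N_f)$.

### 6.1 Infrared behaviour of the mass function

The function $\sqrt r\,\Sigma$ is a positive eigenfunction of $\sqrt r\,K\sqrt r$, so $\mu$ is the largest eigenvalue of that operator. By Section 5.4 and the compactness of $K_0$, the operator tends to $K_0$ in norm.

With $\varepsilon=\|\sqrt r\,\Sigma\|$, it follows that $\mu-\mu_0\to0$ and $\sqrt r\,\Sigma/\varepsilon\to\Sigma_0$ in $L^2$. By (22), $\Sigma(T)/\varepsilon\to\Sigma_0(T)$ for each fixed $T$.

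We first bound the growth of $\Sigma$. Let $\Theta=\sup_{y\le x}\Sigma(y)\sqrt{y/x}$. For $y\le x$,
$$H(y)\le H(x)+\ell(x)\int_0^x\frac{\Sigma(y')\,dy'}{\max(y,y')}\le H(x)+4\,\ell(x)\,\Theta\sqrt{x/y}.$$
Since $\Sigma\asymp H$, this gives $\Theta\lesssim\Sigma(x)+\ell(x)\Theta$. Hence $\Theta\lesssim\Sigma(x)$ for $T_0\le t\le L$, where $T_0$ is a large constant.

The part $y<x$ of (22) is therefore $O(\ell\Sigma)$. For $y>x$, we have
$$\left|\langle g/z\rangle_4-\frac{g(y)}y\right|\lesssim\ell(y)\left\langle\frac{|\ln(z/y)|}z\right\rangle_4\lesssim\frac{\ell(y)}y\sqrt{\frac xy}.$$
Since $\Sigma(y)\lesssim\Sigma(x)$ in this range, replacing the average by $g(y)/y$ also costs $O(\ell\Sigma)$.

By (12) and (21), for $T_0\le t\le L$,
$$\mu\,\Sigma(t)=Y(t)\,[1+O(1/t)],\qquad Y(t)=\int_0^t r\,\Sigma\,g\,\frac{F_\infty+F}2\,d\tau ,$$
$$\frac{\dot Y}Y=\frac\kappa{\mu t}\left[1+O\!\left(\frac{\ln t}t\right)+O(\omega_m)\right].$$
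The constant $F_\infty$ has cancelled between the vertex and the photon propagator. Integrating, we find
$$\Sigma(t)=\Sigma(T)\left(\frac tT\right)^{\kappa/\mu}\left[1+O\!\left(\frac{\ln T}T\right)\right],\qquad T_0\le T\le t\le L .\tag{23}$$

The same argument applies to $\Sigma_0$, with $r=1$ and $L=\infty$. In that case $\Theta$ is finite because Cauchy-Schwarz gives $\Sigma_0(y)\lesssim y^{-1/2}$. Hence
$$\Sigma_0(t)=a\,t^\nu\left[1+O\!\left(\frac{\ln t}t\right)\right],\qquad\nu=\frac\kappa{\mu_0},\tag{24}$$
where $a(\lambda)$ is positive and continuous.

Now set $t=L$ in (23), and let first $m\to0$ and then $T\to\infty$. This gives
$$m=\varepsilon\,a\,L^{\kappa/\mu}\,[1+o(1)].\tag{25}$$

### 6.2 Shift of the eigenvalue

Write $(\cdot,\cdot)$ for the $L^2$ product. Pairing (22) with $\Sigma_0$ gives the exact relation
$$(\mu_0-\mu)\,(\Sigma_0,r\Sigma)=\mu\,(\Sigma_0,\omega\Sigma)-(\Sigma_0,(K-K_0)r\Sigma).\tag{26}$$
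On the left, $(\Sigma_0,r\Sigma)=\varepsilon\,[1+o(1)]$.

For $t\le L$ we have $x\omega=\Sigma^2[1+O(\omega_m)]$. The $O(\omega_m)$ correction and the region $t>L$ contribute only $O(m^3L^\nu)$ to $(\Sigma_0,\omega\Sigma)$. So (23) and (24) give
$$(\Sigma_0,\omega\Sigma)\simeq\int_0^La\,t^\nu m^3\left(\frac tL\right)^{3\kappa/\mu}dt=\frac{a\,m^3L^{\nu+1}}{1+\nu+3\kappa/\mu}.\tag{27}$$

The last term of (26) is the feedback of the mass on $F$ and $g$. Use $r\Sigma\lesssim m$ and
$$K-K_0=(\bar F-\bar F_0)\langle g_0/z\rangle_4+\bar F\,\langle(g-g_0)/z\rangle_4 .$$
There are three contributions.

- For the change in $F(x)$, use $\int_0^1dy\,\langle g_0/z\rangle_4\lesssim\ln(2+t)$.
- For the change in $F(y)$, use $\int_0^1dx\,\Sigma_0\langle g_0/z\rangle_4\le\mu_0\Sigma_0(y)$.
- For the change in $g$, use (A1) and $\int_0^1dx\,\Sigma_0/\max(x,z)\lesssim(1+\tau)^{\nu+1}$.

With (21), these give
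$$|(\Sigma_0,(K-K_0)r\Sigma)|\lesssim m\int_0^\infty dt\,e^{-t}(1+t)^\nu\left[|F-F_0|\ln(2+t)+(1+t)|g-g_0|\right]\lesssim m^3L^\nu\ln L .$$
This is smaller than (27) by a factor of order $\ln L/L$.

Equations (25)–(27) now show that $\mu_0-\mu$ is at most $m^2$ times a power of $L$. We may therefore replace $\mu$ by $\mu_0$ in the exponents. The result is
$$\boxed{\mu_0(\lambda)-\mu=\frac{\mu_0\,a^2}{4\nu+1}\;m^2L^{2\nu+1}\,[1+o(1)]}\tag{28}$$
uniformly for $\lambda\in J$.

### 6.3 Existence of massive solutions

Take $\lambda$ slightly above $\lambda_c$, so that $\mu_0-1$ is small and positive. Choose large $L_-<L_+$ at which the leading term on the right of (28) equals $2(\mu_0-1)$ and $\frac12(\mu_0-1)$ respectively.

Write $\Sigma(t)=m\,h(t-L)$ for $t\ge0$. Conditions (R1)–(R3), imposed on $(F,h)$ with $h$ defined on the whole line, do not involve $m$. They define a convex set that is compact under locally uniform convergence. On the product of this set with $[L_-,L_+]$, define a map by
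$$F\mapsto\Phi_\Sigma(F),\qquad h\mapsto\frac{\tilde\Sigma(L+\cdot\,)}m,\qquad L\mapsto\left[L+1-\frac{(Kr\Sigma)(m^2)}m\right].$$
Here $\tilde\Sigma$ is held constant above the cutoff, and the bracket denotes the nearest point of $[L_-,L_+]$. By Section 5.3, the map takes the set into itself.

The map is also continuous. Along a convergent sequence, the bounded derivatives $\dot F$ and $\dot\Sigma$ converge weak-$*$. They enter $R$ and $\dot R$ only through a function of $y$ times a function of $z$, integrated against a kernel that is integrable by (16). Such products converge weak-$*$ as well. All other terms converge by dominated convergence.

The Schauder-Tychonoff theorem gives a fixed point, which solves (22) with $\mu=(Kr\Sigma)(m^2)/m$. By (28), a fixed point with $L=L_+$ would have $\mu>1$, and one with $L=L_-$ would have $\mu<1$. In either case the map would move $L$ into the interval, which is impossible at a fixed point. Hence $L$ is an interior point and $\mu=1$.

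### 6.4 Summary

Set $\mu=1$ in (28). This forces $\mu_0>1$, which excludes small masses for $\lambda\le\lambda_c$. It also gives $(\mu_0-1)\ln L\to0$, so $\nu$ may be replaced by $\kappa$. Finally, for $t\ge L$, equations (7), (12), (16) and (21) give
$$F=F_\infty+O(1/L),\qquad1/g=\beta F_\infty L+O(\ln L).$$
Combining these facts with (13)–(15) and restoring $\Lambda$, we have proved the following.

**Theorem.** *Consider the system (1)–(3) with $0<N_f\le2$.*

1. *For $\alpha\le4\pi/3$ there is exactly one massless solution with $1\le\mathcal F\le2$.*

2. *There is a critical coupling with $8\pi/27\le\alpha_c<4\pi/(7-2N_f)$. For every $\alpha$ slightly above $\alpha_c$ there is a regular massive solution, whose mass tends to zero as $\alpha\downarrow\alpha_c$. For $\lambda\in J$ with $\alpha\le\alpha_c$, there is no regular solution with sufficiently small mass.*

3. *Every family of regular solutions with $m/\Lambda\to0$ and $\alpha\to\alpha_c$ obeys*
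$$\boxed{(\alpha-\alpha_c)^n=\frac{a(\lambda_c)^2}{c_*\,(1+9/N_f)}\;\frac{m^2}{\Lambda^2}\left[\ln\frac{\Lambda^2}{m^2}\right]^{1+\frac9{2N_f}}[1+o(1)]}$$
*where $n$ is the odd integer in (14). For $N_f\le1$, $n=1$.*

4. *For these solutions, uniformly in $0<p^2\le m^2$,*
$$\alpha\,\mathcal G(p^2)\,\mathcal F(p^2)=\frac{3\pi}{N_f\ln(\Lambda^2/m^2)}\,[1+o(1)].$$

For one flavour, inverting statement 3 gives the law quoted in the abstract. The numerical values $1.909$ and $2.596$ of Ref. [3] lie below our upper bounds $4\pi/5$ and $4\pi/3$.

The proof also covers the bare-vertex $(\Sigma,\mathcal G)$-system of Refs. [3,6], regularized in the same way. There $F\equiv1$ and (2) is omitted, so the restriction $\lambda\le1$ is not needed. The trial function of Section 4.2 works whenever $\lambda_1>0$, and $d\mu_0/d\lambda>0$ because $\partial_\lambda g_0>0$. Statements 2–4 therefore hold for that system with $n=1$ for all $0<N_f<7/2$.

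## 7 Conclusions

We have proved that a fully coupled system of Schwinger-Dyson equations for unquenched QED generates a fermion mass for one and two flavours. The massive solutions emerge continuously from the massless one.

The logarithm in the scaling law arises because the mass function grows as $t^{9/(4N_f)}$ between the cutoff and the generated mass. Its exponent is $11/2$ for one flavour and $13/4$ for two, so a pure square root is not the asymptotic law. Statement 4 gives the rate at which the charge vanishes, as observed by Rakow [7]. It does so at the finite scale $p^2=m^2$, which addresses the objection in Ref. [3] to renormalizing at zero momentum.

Several points remain open. We expect $n=1$ for the full system with $1<N_f\le2$, but have not proved it. We have not shown that the massive solution is unique, nor followed it far from the critical point. Our proof does not cover the bare vertex with a dynamical $\mathcal F$, the Ball-Chiu vertex, or other gauges.

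## Appendix: Angular integrals

We use the following identities and bounds:
$$\int dy\,y^{d/2-1}f(y)\langle h(z)\rangle_d=\int dz\,z^{d/2-1}h(z)\langle f(y)\rangle_d,\tag{A1}$$
$$\langle z^{-p}\rangle_d=M^{-p}\,{}_2F_1\!\left(p,\,p+1-\tfrac d2;\,\tfrac d2;\,\tfrac{\min(x,y)}M\right),\qquad\langle z^{-p}\rangle_d\le M^{-p}\ \text{ for }0\le p\le\tfrac d2-1,\tag{A2}$$
$$|x\partial_x\langle h\rangle_d|\lesssim\langle|h|\rangle_d+y^{-1/2}\langle\sqrt z\,|h|\rangle_{d-2}\qquad(d=6,8),\tag{A3}$$
$$\partial_y\left[y^3\langle h'(z)\rangle_8\right]=-\frac{2y}x\langle h(z)\,Q\rangle_4,\tag{A4}$$
$$\frac{2y}x\left\langle\frac Qz\right\rangle_4=\begin{cases}1,&y>x,\\3(y/x)^2-2(y/x)^3,&y<x,\end{cases}\tag{A5}$$
$$\left\langle g\left[\frac{2xy\sin^2\theta}{z^2}-\frac{3\sqrt{xy}\cos\theta}z\right]\right\rangle_4=\frac32\,xy\left\langle\frac{g'(z)}z\right\rangle_6 .\tag{A6}$$
On the right of (A1), $x$ and $z$ are held fixed and $y$ depends on the angle.

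To derive these, put
$$\Delta=2xy+2yz+2zx-x^2-y^2-z^2=4xy\sin^2\theta .$$
The density of $z$ in $\langle\cdot\rangle_d$ is $c_d\,\Delta^{(d-3)/2}(xy)^{1-d/2}$, where $c_4=1/2\pi$, $c_6=1/6\pi$ and $c_8=1/20\pi$. The symmetry of $\Delta$ gives (A1).

The equality in (A2) is Eq. 3.665.2 of Ref. [15]. It reduces to $M^{-p}$ at $p=d/2-1$, and Jensen's inequality gives the bound for smaller $p$.

For (A3), differentiate the density and use
$$\frac{|x\partial_x\Delta|}\Delta=\frac{|\sqrt y-\sqrt x\cos\theta|}{\sqrt y\,\sin^2\theta}\le\frac{\sqrt z}{\sqrt y\,\sin^2\theta}.$$

Next, the relations $\partial_z\Delta=4\sqrt{xy}\cos\theta$ and $\partial_y\Delta=4(x-\sqrt{xy}\cos\theta)$ give
$$\partial_y\partial_z\Delta^{5/2}=20\,x\,\Delta^{1/2}Q .$$
An integration by parts in $z$ proves (A4). Taking $h=1/z$ and using (A2) gives (A5).

Finally, (A6) follows by integrating $\sin^2\theta\cos\theta\;g/z$ by parts in $\theta$ and using $\langle h\sin^2\theta\rangle_4=\frac34\langle h\rangle_6$. This step is familiar from the construction of non-local gauges [16].
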